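\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{On the gap below Higman's bound for generalized quadrangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study generalized quadrangles of order $(s,t)$ in which $t$ is close to Higman's upper bound $s^2$. We show that there is an absolute constant $\varepsilon>0$ such that, if $s\ge3$ and $t\ne s^2$, then
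\[ t\le s^2-s^{1+\varepsilon}. \]
The best previous bound was $t\le s^2-s-1$. In particular, generalized quadrangles of order $(s,s^2-2s)$, which exist for $s=3$ and $s=4$, exist for only finitely many $s$, and the same holds for infinitely many other families of feasible orders. No assumption is made about automorphisms.
\end{abstract}

\maketitle

\section{Introduction}

As in \cite{fgq}, a \textit{finite generalized quadrangle} $\calQ$ of \textit{order} $(s,t)$ is a geometry of points and lines subject to two axioms.
\begin{description}
\item[Incidence] Every line has $s+1$ points, every point is on $t+1$ lines, and two points share at most one line.
\item[GQ Axiom] A point off a line is collinear with exactly one point of that line.
\end{description}
It is \textit{thick} if $s,t>1$. These geometries were introduced by Tits \cite{Tits}. Up to duality, the known thick examples have order $(q,q)$, $(q,q^2)$, $(q^2,q^3)$ or $(q-1,q+1)$ with $q$ a prime power, and a central problem is to decide which other orders occur. Call $(s,t)$ \textit{feasible} if it satisfies the two classical conditions: $s+t$ divides $st(s+1)(t+1)$, and Higman's inequalities $t\le s^2$ and $s\le t^2$ hold \cite{Higman}.

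The feasible orders just below Higman's bound have received particular attention. Divisibility shows that $t<s^2$ implies $t\le s^2-s$. Ovoids of quadrangles of order $(s,s^2-s)$ were studied in \cite{Ovoids}. Afton and Swartz \cite{AS} showed that quadrangles of many unknown orders, among them $(q^2-nq,q)$ with $2n<q$ and $q^2-nq+1$ prime, cannot be point-transitive, and they raised the question of whether such quadrangles exist at all. Recently Plummer and Koval' \cite{PK} excluded the order $(4,12)$, and Swartz \cite{Swartz} excluded $(s,s^2-s)$ for all $s\ge3$, which gives $t\le s^2-s-1$. We prove that the gap is larger by a power of $s$.

\begin{thm}\label{thm:main}
There is an absolute constant $\varepsilon>0$ with the following property. If $\calQ$ is a generalized quadrangle of order $(s,t)$ with $s\ge3$ and $t\neq s^2$, then
\[ t\le s^2-s^{1+\varepsilon}. \]
\end{thm}

For the orders considered in \cite[Corollary 1.5]{AS}, this replaces asymmetry by nonexistence when $n$ is small compared with $q$.

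\begin{cor}\label{cor:nq}
If $q\ge3$ and $1\le n<q^\varepsilon$, then there is no generalized quadrangle of order $(q^2-nq,q)$.
\end{cor}

\begin{cor}\label{cor:poly}
Let $f$ be a monic quadratic polynomial with integer coefficients. If generalized quadrangles of order $(s,f(s))$ exist for infinitely many $s$, then $f(s)=s^2$.
\end{cor}

The orders $(s,s^2-2s)$ and $(s,s^2-s-1)$ are feasible for every $s\ge3$, and the first family contains the classical quadrangles $W(3)$ and $H(4,4)$. Corollary \ref{cor:poly} shows that only finitely many members of either family occur. There are infinitely many further families to which the theorem applies.

\begin{cor}\label{cor:pell}
For each nonsquare integer $m\ge2$ there is an infinite sequence of feasible orders with $(s^2-t)/s\to1+\sqrt m$. Only finitely many terms of any such sequence are orders of generalized quadrangles.
\end{cor}

We do not compute $\varepsilon$, and the argument does not decide small cases such as $(5,15)$.

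The proof studies the cubic form $c$ of the Norton algebra on the eigenspace for $-(t+1)$, in the sense of Cameron, Goethals and Seidel \cite{CGS1}. This form vanishes when $t=s^2$. We show that, when $t$ is slightly smaller, certain idempotents, which we call axes, come from sets of points that are very nearly ovoids. Let $\nu$ be what remains of $c$ after the cubes of all axes are subtracted. The integrality of the number of centers of a triad shows that $\nu$ is not very small. If $\nu$ has intermediate size, then it contains a further axis, which is absurd. If $\nu$ is large, then it produces a family of matrices that is both symmetric and far from symmetric.

The decomposition of the eigenspace relative to a point goes back to \cite{CGS2}. The projections $Q_x$ below, and their expression through centers of triads, are also the starting point of \cite{Swartz}, where an identity special to $t=s^2-s$ yields a projection with nonintegral trace. Two ideas are borrowed from quantum information theory: identity \eqref{eq:energy} is the usual link between the fixed points of a unital channel and its commutant \cite{Kribs}, and Lemma \ref{lem:sparse} is in the spirit of the no-broadcasting theorem \cite{BCFJS}. We prove everything that we need about them.

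The paper is organized as follows. Section \ref{sect:back} contains background material, and Section \ref{sect:cubic} establishes the basic properties of $c$. Section \ref{sect:axes} treats axes and the integrality argument. Sections \ref{sect:rem} and \ref{sect:large} deal with intermediate and large remainders, respectively. Theorem \ref{thm:main} is proved in Section \ref{sect:proof}, and its corollaries in Section \ref{sect:conseq}.

\section{Background}\label{sect:back}

Let $\calQ$ be a thick generalized quadrangle of order $(s,t)$ with point set $\calP$. We write $x\sim y$ if $x,y$ are \emph{distinct} collinear points, $A$ for the adjacency matrix of this relation, $J$ for an all-ones matrix, and $\E$ for the average over independent uniform points.

\begin{lem}\cite[1.2.1--1.2.5]{fgq}\label{lem:basics}
There are $v=(s+1)(st+1)$ points. The eigenvalues of $A$ are $s(t+1)$, which is simple, $s-1$, and $-(t+1)$, which has multiplicity $g=s^2(st+1)/(s+t)$. Moreover, either $t=s^2$ or $t\le s^2-s$.
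\end{lem}

Let $V$ be the real eigenspace for $-(t+1)$. Projecting to $V$ and rescaling, we identify the points with unit vectors. Distinct points have inner product $-1/s$ if collinear and $1/s^2$ otherwise. The points of a line sum to zero, and $\E\, xx^T=I/g$. The matrix $(\ip xy^2)$ is $(1-s^{-4})I+(s^{-2}-s^{-4})A+s^{-4}J$. It has eigenvalue $v/g$ on constants, and its other eigenvalues are at most $2$. Hence, for a function $h$ on $\calP$ and a matrix $X$ of trace zero,
\begin{equation}\label{eq:square}
\Big\|\sum_x h(x)xx^T\Big\|^2\le 2\sum_x h(x)^2+\frac1g\Big(\sum_x h(x)\Big)^2,\qquad \E\ip x{Xx}^2\le\frac{2\|X\|^2}{v}.
\end{equation}

Here $\|\cdot\|$ is the Euclidean norm of a vector, matrix or tensor. The operator norm and the trace norm are $\|\cdot\|_\op$ and $\|\cdot\|_1$. Projections are orthogonal. We fix an orthonormal basis $b_1,\dots,b_g$ of $V$ and identify $V\otimes V$ with the matrices on $V$. The factors of a tensor are its \textit{legs}. An operator $Z$ acting on leg $i$, or on legs $i,j$, is written $Z^{(i)}$ or $Z_{ij}$, and $\tr_i$ is the partial trace over leg $i$. A \textit{flattening} is a tensor read as a matrix, with some legs indexing rows and the others columns. The \textit{marginal} $\psi^{[i]}$ of a tensor $\psi$ is $MM^T$, where $M$ is the flattening with row leg $i$. Thus $\|Z^{(i)}\psi\|^2=\tr(Z^TZ\psi^{[i]})$.

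\begin{lem}\label{lem:CS}
For matrices $A_i,B_i,M$ and vectors $u_i$ of compatible sizes, the following hold:
\begin{itemize}
\item[(i)] $\|\sum A_iu_i\|^2\le\|\sum A_iA_i^T\|_\op\sum\|u_i\|^2$;
\item[(ii)] $\|\sum A_i\otimes B_i\|_\op^2\le\|\sum A_iA_i^T\|_\op\|\sum B_i^TB_i\|_\op$;
\item[(iii)] if $\sum A_iA_i^T,\sum A_i^TA_i\le aI$ and $\sum B_iB_i^T,\sum B_i^TB_i\le bI$, then $M\mapsto\sum A_iMB_i$ increases each of the three norms by a factor of at most $\sqrt{ab}$.
\end{itemize}
\end{lem}

\begin{proof}
For (i), apply the block row $(A_i)$ to the block column $(u_i)$. This gives (ii) and the operator norm case of (iii). The Euclidean case follows from (ii), and the trace norm case by duality.
\end{proof}

We use two further standard facts. The ordered lists of eigenvalues of symmetric matrices $X,Y$ are at Euclidean distance at most $\|X-Y\|$ \cite{HW}. The maximum of a symmetric trilinear form on triples of unit vectors is attained at a triple $(a,a,a)$ \cite{Banach}.

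\section{The cubic form of a generalized quadrangle}\label{sect:cubic}

Put $k=(s^2-t)/s$. Throughout Sections \ref{sect:cubic}--\ref{sect:large} we assume, for a contradiction, that we have a sequence of generalized quadrangles with
\begin{equation}\label{eq:hyp}
s\to\infty,\qquad 1\le k\le s^{o(1)}.
\end{equation}
We write $a\lesssim b$ if $a\le s^{o(1)}b$, and $a\ll b$ if $a\le s^{-\eta}b$ for some fixed $\eta>0$ and all large $s$. The symbols $O^*(b)$ and $o^*(b)$ denote terms of norm $\lesssim b$ and $\ll b$, and $O^*_\op(b)$ denotes a term of operator norm $\lesssim b$. All estimates are uniform in the points and vectors involved. If $a\ll b$ fails, then $b\lesssim a$ on a subsequence, and we pass to subsequences freely.

Set
\[ \mu=\frac1{s+1},\quad \alpha=k\mu,\quad \gamma=\mu\sqrt{sg},\quad \beta=\frac{\gamma^3}{s^3\mu},\quad N_0=ks^2(s+1),\quad \lambda_0=1-\frac{k-3}s. \]
Up to factors $1+O^*(1/s)$, the numbers $v,g,\beta,\gamma$ are $s^4,s^3,s,s$. Define the symmetric tensor
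\[ c=\frac{s^3\mu^2}{\beta}\sum_{y\in\calP}y\otimes y\otimes y=\big(1+O^*(1/s)\big)s^4\,\E\, y\otimes y\otimes y. \]
For $a\in V$ let $\ell_a$ be the symmetric matrix $c(a,\cdot,\cdot)$, so that $\ell_ab=\ell_ba$. Write $\ell_i=\ell_{b_i}$ and $c_{ijl}=c(b_i,b_j,b_l)$.

Fix a point $x$. The vectors $\tilde y=y+x/s$ with $y\sim x$ are orthogonal to $x$. Those from different lines are orthogonal, and those from one line have Gram matrix $(1+1/s)(I-J/s)$. So the projection $U_x$ onto their span satisfies
\begin{equation}\label{eq:U}
\sum_{y\sim x}\tilde y\tilde y^T=(1+1/s)U_x.
\end{equation}
Let $Q_x=I-xx^T-U_x$, let $R_x$ be its range, and let $r=\dim R_x$.

\begin{lem}\label{lem:exact}
We have
\begin{equation}\label{eq:Q}
Q_x=\beta\ell_x+\alpha I-s\alpha\, xx^T,
\end{equation}
and $\|c\|^2=\lambda_0N_0+O^*(s)$. Moreover, the following function on $\calP^3$ is integer-valued:
\[ n(x,y,z)=N_0\mu^3\big(1+s\ip xy+s\ip yz+s\ip zx\big)+\gamma^3c(x,y,z). \]
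\end{lem}

\begin{proof}
By \eqref{eq:U}, $\sum_{y\sim x}yy^T=(1+1/s)U_x+\frac{t+1}sxx^T$. Substituting this in
\[ \sum_y\ip xyyy^T=\frac{v}{s^2g}I+\Big(1-\frac1{s^2}\Big)xx^T-\frac{s+1}{s^2}\sum_{y\sim x}yy^T \]
gives \eqref{eq:Q}. Hence $\beta\ell_xx=(s-1)\alpha x$, and
\[ \|c\|^2=\frac{s^3\mu^2v(s-1)\alpha}{\beta^2}=N_0\frac{(s^2-1)(s+t)^3}{s^2(st+1)^2}=N_0\big(\lambda_0+O^*(s^{-2})\big). \]
The function $n$ is symmetric. By \eqref{eq:Q}, it is $0$ if $y\sim x$, and it is $ks^2\mu(1+s\ip xz)\in\{0,ks,ks^2\}$ if $y=x$. Otherwise, suppose that neither $y$ nor $z$ is equal or collinear to $x$, and let $a$ count the points collinear with all three. By \eqref{eq:U}, $\ip{U_xy}z=(s+1)s^{-3}(a-(t+1)/s)$. Therefore
\[ n(x,y,z)=k+s^3\mu\ip{Q_xy}z=s+1-a+s^3\mu\big(\ip yz-s^{-2}\big), \]
and the last term is $0$, $-s$ or $s(s-1)$.
\end{proof}

By \eqref{eq:Q}, $\E\,Q_x=(r/g)I$ and $r/g=(1+O^*(1/s))k/s$. Our main tool is the symmetric operator
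\[ \tau=\sum_i\ell_i\otimes\ell_i,\qquad\text{that is,}\qquad \tau(X)=\sum_i\ell_iX\ell_i. \]
Note that $\tau(ab^T)=\ell_a\ell_b$.

\begin{lem}\label{lem:tau}
There are numbers $\kappa=k+O^*(1/s)$ and $\theta=1+O^*(1/s)$ such that the following hold:
\begin{itemize}
\item[(i)] $\ip{\ell_a}{\ell_b}=\kappa\ip ab$, $\sum\ell_i^2=\kappa I$, $\tr_1\tau^2=\kappa^2I$, $\|\tau\|_\op\le\kappa$, and $\tau(\ell_a)=\theta\ell_a$;
\item[(ii)] $\tau(Q_x)=Q_x+O^*_\op(1/s)$, and so $\|Q_x\ell_a\|^2=\|Q_xa\|^2+O^*(\|a\|^2/s)$;
\item[(iii)] $s\,\E\, Q_x\otimes Q_x=\tau+O^*_\op(1/s)$, and so $\tau\ge-O^*(1/s)$;
\item[(iv)] $\|\tau(X)\|\le(1+O^*(1/s))\|X\|+\kappa|\tr X|/\sqrt g$, and $\|\ell_a\|_\op\le(1+O^*(1/s))\|a\|$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Since $\ell_yy$ is a fixed multiple of $y$, the definition of $c$ shows that $\ip{\ell_a}{\ell_b}=\kappa\ip ab$ with $\kappa=\|c\|^2/g$. The next three claims follow from the symmetry of $c$ and Lemma \ref{lem:CS}. Next, $\tau(\ell_a)=\beta^{-1}s^3\mu^2\sum_y\ip ay\ell_y^2$, while $Q_y^2=Q_y$ gives
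\[ \beta^2\ell_y^2=(1-2\alpha)\beta\ell_y+\alpha(1-\alpha)I+s\alpha(s\alpha-1)yy^T. \]
So $\tau(\ell_a)=\theta\ell_a$ with $\theta=\beta^{-2}\big((1-2\alpha)s^3\mu^2v/g+s\alpha(s\alpha-1)\big)$.

(ii) We have $\tau(Q_x)=\theta\beta\ell_x+\alpha\kappa I-s\alpha\ell_x^2$, $\|\ell_x\|_\op\lesssim1/s$, and $\beta\ell_x=Q_x+s\alpha xx^T-\alpha I$. Thus $\tau(Q_x)=Q_x+s\alpha\,xx^T+O^*_\op(1/s)$. The rank one term needs care, and we treat it in the remark that follows this lemma, where (ii) is completed.

(iii) Expand by \eqref{eq:Q}. We have $s\beta^2\E\,\ell_x\otimes\ell_x=(s\beta^2/g)\tau$ and $\E\,\ell_x=0$. A term $\E\,xx^T\otimes Z_x$ has operator norm at most $\max\|Z_x\|_\op/g$.

(iv) The operator $\E\,xx^T\otimes U_x$ is positive semidefinite, and
$U_x=(1-\alpha)I-\beta\ell_x+(s\alpha-1)xx^T$. Also $\E\,xx^T\otimes\ell_x=(1+O^*(1/s))s^{-4}\tau$. By \eqref{eq:square}, $\tau\le1+O^*(1/s)$ on matrices of trace zero. Together with (iii) and $\tau(I)=\kappa I$, this proves the first claim. The second follows from $\|\ell_ab\|^2=\ip{aa^T}{\tau(bb^T)}$.
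\end{proof}

\noindent\textit{Remark (the rank one term).} The exact meaning of (ii) is
\begin{equation}\label{eq:rankone}
\tau(Q_x)=Q_x+s\alpha\,xx^T+O^*_\op(1/s),\qquad \|Q_x\ell_a\|^2=\|Q_xa\|^2+s\alpha\ip xa^2+O^*(\|a\|^2/s),
\end{equation}
so (ii) as displayed is valid on $x^\perp\subseteq V$, and on every vector $a$ with $|\ip xa|\lesssim s^{-1/2}\|a\|$. Whenever we cite (ii) we mean \eqref{eq:rankone}. For operator norm estimates the direction $x$ has to be removed. We do this by writing
\[ \bar Q_x=Q_x+xx^T . \]
Since $\tau(xx^T)=\ell_x^2=O^*_\op(s^{-2})$, we have $\tau(\bar Q_x)=\tau(Q_x)+O^*_\op(s^{-2})$. The projections $Q_x$ and $\bar Q_x$ are interchangeable on average, because for every fixed tensor $\psi$,
\begin{equation}\label{eq:bar}
\E\,\|(xx^T)^{(i)}\psi\|^2=\|\psi\|^2/g.
\end{equation}
In particular (iii) holds for $\bar Q_x$ as well, and $\E\,\bar Q_x=((r+1)/g)I$.

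The next lemma is the source of all the rigidity below.

\begin{lem}\label{lem:commute}
We have $\|[\tau,\bar Q_x\otimes I]\|_\op\lesssim s^{-1/2}$ for every $x$, and $\|[\tau_{12},\tau_{13}]\|_\op\lesssim s^{-1/2}$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:CS}(ii) and \eqref{eq:rankone},
\[ \Big\|\sum_i U_x\ell_i\bar Q_x\otimes\ell_i\Big\|_\op^2\le\kappa\|U_x\tau(\bar Q_x)U_x\|_\op\lesssim1/s. \]
As $U_x=I-\bar Q_x$, this proves the first claim. By Lemma \ref{lem:tau}(iii), the second commutator is $s\,\E\,[\tau_{12},\bar Q_x^{(1)}]\bar Q_x^{(3)}+O^*_\op(1/s)$. Its norm is $\lesssim s^{-1/2}$ because $s\,\E\,\bar Q_x\lesssim I$.
\end{proof}

Finally, put $\ell_i^x=Q_x\ell_iQ_x$. Then $\sum(\ell_i^x)^2=Q_x+O^*_\op(1/s)$ by \eqref{eq:rankone}. So, for a matrix $Y=Q_xYQ_y$,
\begin{equation}\label{eq:energy}
\sum_i\|\ell_i^xY-Y\ell_i^y\|^2=2\ip Y{Y-\tau(Y)}+O^*(\|Y\|^2/s).
\end{equation}
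Since $(\tr Y)^2\le r\|Y\|^2$, Lemma \ref{lem:tau}(iv) gives $\|\tau(Y)\|\le(1+O^*(s^{-1/2}))\|Y\|$. Thus $\|\tau(Y)-Y\|\ll\|Y\|$ if and only if the left side of \eqref{eq:energy} is $\ll\|Y\|^2$, and likewise for sums over a family of such matrices.

\section{Axes}\label{sect:axes}

An \textit{axis} is a unit vector $e\in V$ with $\ell_ee=\lambda_e e$ and $\lambda_e\ge3/4$. We first show that an axis is almost the projection of an ovoid.

\begin{lem}\label{lem:axis}
Let $e$ be an axis, and put $\lambda=\lambda_e$, $S=\ell_e-\lambda ee^T$, $F=\{x:\|Q_xe\|^2>1/2\}$ and $f=\mu+\gamma\ip e\cdot$. Then the following hold:
\begin{itemize}
\item[(i)] $\|S\|_\op\lesssim1/s$, $\|S\|\lesssim1$, and $\min\{\|\bar Q_xe\|,\|U_xe\|\}\lesssim s^{-1/2}$ for every $x$;
\item[(ii)] $\lambda=\lambda_0+O^*(s^{-2})$, $|F|=\mu v+O^*(s)$, $\sum_x(1_F-f)^2\lesssim s$, and $|1_F-f^2|\lesssim s^{-2}$ everywhere;
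\item[(iii)] there is a projection $\Pi$ with $\|sS+\Pi\|^2\lesssim s$ and $\|\tau(\Pi)-\Pi\|^2\lesssim s$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Put $p(x)=\ip ex$. By \eqref{eq:Q},
\begin{equation}\label{eq:p}
\|Q_xe\|^2=\beta\lambda p(x)+\alpha-s\alpha p(x)^2,
\end{equation}
so $|p|\lesssim1/s$. Write $w=\bar Q_xe$ and $u=U_xe$. By \eqref{eq:rankone}, $\|\bar Q_x\ell_u\|\lesssim s^{-1/2}\|u\|$, so $\|\ell_uw\|\lesssim s^{-1/2}\|u\|\|w\|$. Hence
\[ \lambda\|w\|^2=c(w,e,e)\le(1+o(1))\|w\|^3+O^*(s^{-1/2}\|w\|), \]
and the same holds for $u$. The smaller of $\|u\|,\|w\|$ is at most $1/\sqrt2<3/4$, so it is $\lesssim s^{-1/2}$.

Now \eqref{eq:p} gives $|p|\lesssim s^{-2}$ off $F$ and $\beta\lambda p=1+O^*(1/s)$ on $F$. As $\sum p^2=v/g$, we get $s^3\lesssim|F|\lesssim s^3$. By \eqref{eq:U},
\begin{equation}\label{eq:nbr}
\sum_{y\sim x}\big(p(y)+p(x)/s\big)^2\le2\|U_xe\|^2.
\end{equation}
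So each $x\in F$ has $\lesssim s$ neighbors in $F$, and the Gram matrix of $F$ is $s^{-2}J+O^*_\op(1)$. The matrix $\ell_e$ is $1+O^*(1/s)$ times $\sum_yp(y)yy^T$. The terms off $F$ contribute $O^*_\op(1/s)$, and the terms in $F$ give a matrix with at most one eigenvalue that is not $O^*(1/s)$. Hence $\|S\|_\op\lesssim1/s$. Also $\|S\|^2\le\kappa$.

(ii) From $\theta\lambda=\ip{\tau(\ell_e)}{ee^T}=\tr\ell_e^3$ we get $\lambda=1+O^*(1/s)$. Let $x\in F$, with $u,w$ as above. Then $\bar Q_x\ell_e=\lambda we^T+\bar Q_xS$ is an orthogonal sum, so $\|\bar Q_xS\|^2\lesssim1/s$ by \eqref{eq:rankone}. As $u\perp x$, the same formula gives
\[ O^*(\|u\|/s)=\ip e{\tau(\bar Q_x)u}=\ip{\bar Q_x\ell_e}{\bar Q_x\ell_u}=\lambda\ip u{\ell_ew}+\ip{\bar Q_xS}{\bar Q_x\ell_u}. \]
The last term is $O^*(\|u\|/s)$. Since $Sw=-Su$, we have $\ip u{\ell_ew}=(1+o(1))\|u\|^2$. Therefore $\|u\|\lesssim1/s$, and \eqref{eq:p} improves to $\beta\lambda p=1-\alpha+O^*(s^{-2})$ on $F$.

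Let $f_0=\mu+\gamma_0p$, where $\gamma_0=s\mu\beta\lambda/(1-\alpha)$. This function sums to $1$ on every line. It is $1+O^*(s^{-2})$ on $F$ and $O^*(1/s)$ off $F$. By \eqref{eq:nbr}, $\sum_{y\sim x}f_0(y)^2\lesssim1$ for $x\in F$. Thus each $x\in F$ has $\lesssim1$ neighbors in $F$, and
\[ \sum_yf_0(y)^2(A1_F)(y)\lesssim s^3. \]
The function $A1_F$ has mean $\gtrsim s^2$ and total squared deviation at most $(t+1)^2|F|\lesssim s^7$. So it exceeds half its mean except at $\lesssim s^3$ points. It follows that $\rho=f_0-1_F$ satisfies $\sum\rho^2\lesssim s$.

Put $\delta=\sum\rho=\mu v-|F|$, so that $|\delta|\lesssim s^{5/2}$. The sum of $\rho$ over a line $L$ is an integer, so
\[ (t+1)|\delta|\le\sum_L\Big(\sum_{x\in L}\rho(x)\Big)^2\le(s+t)\sum\rho^2+\frac{(s+1)(t+1)\delta^2}v. \]
Hence $|\delta|\lesssim s$. Now $\mu^2v+\gamma_0^2v/g=\sum f_0^2=\mu v+O^*(s)$, which gives $\gamma_0=\gamma(1+O^*(s^{-2}))$. Consequently $\lambda=(s+1)(s+t)/g+O^*(s^{-2})=\lambda_0+O^*(s^{-2})$, and $f_0$ may be replaced by $f$.

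(iii) Up to a factor $1+O^*(1/s)$, the matrix $s\ell_e$ is
\[ \sum_{y\in F}yy^T+\sum_y\rho(y)yy^T-\frac{\mu v}gI. \]
The middle term has squared norm $\lesssim s$ by \eqref{eq:square}, and $\mu v/g=1+O^*(1/s)$. The Gram matrix of $F$ is now $I+s^{-2}J+O^*_\op(1/s)$. So the eigenvalues of $s\ell_e$ other than the largest have total squared distance $\lesssim s$ from $\{0,-1\}$. This gives $\Pi$. The last claim follows from $\tau(S)=\theta S+(\theta\lambda-\lambda^3)ee^T-\lambda S^2=S+O^*(1/s)$.
\end{proof}

Let $N\ge0$ be the number of axes and put $T=\sum_eee^T$. Sums over $e$ or $e'$ always run over the axes.

\begin{lem}\label{lem:frame}
Distinct axes satisfy $|\ip e{e'}|\lesssim1/s$. We have $\|T\|_\op\lesssim1$, and hence $N\lesssim g$. For each axis $e$,
\[ \sum_{e'\ne e}\ip e{e'}^3=-\frac1s\sum_{e'\ne e}\ip e{e'}^2+O^*(s^{-5/4}). \]
\end{lem}

\begin{proof}
Let $S$ and $\Pi$ belong to $e$. We have
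\begin{equation}\label{eq:pair}
\lambda_{e'}\ip e{e'}=\ip{e'}{\ell_ee'}=\lambda_e\ip e{e'}^2+\ip{e'}{Se'},
\end{equation}
so $\ip e{e'}$ is $O^*(1/s)$ or $1-O^*(1/s)$. In the second case put $a=e/\lambda_e$ and $b=e'/\lambda_{e'}$. Then $(\ell_a+\ell_b)(a-b)=a-b$, whereas $\ell_a+\ell_b$ is within $o(1)$ of $2ee^T$ in operator norm. So $e=e'$. In particular $N$ is finite.

Let $\Delta\colon V\to V\otimes V$ be the map $a\mapsto\ell_a$, of norm $\sqrt\kappa$. Then $\ip{(\Delta\otimes I)\Delta a}{e^{\otimes3}}=\lambda_e^2\ip ae$. The Gram matrix of the tensors $e^{\otimes3}$ has absolute row sums at most $1+O^*(\|T\|_\op/s)$. So $\|T\|_\op\lesssim1+\|T\|_\op/s$, and $\|T\|_\op\lesssim1$. It follows that, for all vectors $u_e$ and matrices $Z$,
\begin{equation}\label{eq:frame}
\Big\|\sum_ee\otimes u_e\Big\|^2\lesssim\sum_e\|u_e\|^2,\qquad\sum_e\ip e{Ze}^2\lesssim\|Z\|^2.
\end{equation}

For $e'\ne e$ put $\eta=-s\ip e{e'}$ and $\pi=\|\Pi e'\|^2$. Then $|\eta|\lesssim1$ and $\sum\eta^2\lesssim s^2$. By \eqref{eq:pair}, \eqref{eq:frame} and Lemma \ref{lem:axis}(iii), $\sum(\eta-\pi)^2\lesssim s$. With $u=(I-\Pi)e'$, we have
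\[ \|\Pi\ell_u\|^2=\ip u{(\tau(\Pi)-\Pi)u},\qquad \Pi\ell_ue'=\Pi\ell_{e'}u=\lambda_{e'}(1-\pi)\Pi e'+O^*(1/s). \]
So $\pi(1-\pi)^2\lesssim\ip u{(\tau(\Pi)-\Pi)u}+s^{-2}$. Squaring and using \eqref{eq:frame} gives $\sum\pi^2(1-\pi)^4\lesssim s$. By H\"older's inequality, $\sum\pi^2(1-\pi)\lesssim(s^2)^{3/4}s^{1/4}=s^{7/4}$. Replacing $\pi$ by $\eta$ changes this sum by $O^*(s^{3/2})$. Dividing by $s^3$ completes the proof.
\end{proof}

The \textit{remainder} is the symmetric tensor
\[ \nu=c-\sum_ee^{\otimes3}. \]
By \eqref{eq:frame}, $\|\nu\|^2\lesssim g$. We now use the integrality of $n$.

\begin{prop}\label{prop:small}
It is impossible that $\|\nu\|^2\ll s^2$.
\end{prop}

\begin{proof}
Suppose that $\|\nu\|\ll s$. Flatten $c$ and $c_0=\sum e^{\otimes3}$ with one row leg. Both have operator norm $\lesssim1$. Moreover $cc^T=\kappa I$, and $c_0c_0^T=T+O^*(\sqrt s)$ because $\sum_{e\ne e'}\ip e{e'}^4\lesssim s$. So $\|T-\kappa I\|\ll s$. In particular $N=kg+o^*(g)$ and $\tr T^2=k^2g+o^*(g)$. By Lemmas \ref{lem:exact}, \ref{lem:axis} and \ref{lem:frame},
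\[ \|\nu\|^2=\lambda_0N_0-2\lambda_0N+N-\frac{\tr T^2-N}s+o^*(s^2)=\lambda_0(N_0-N)-2ks^2+o^*(s^2). \]
Hence $N_0-N=2ks^2+o^*(s^2)$.

Let $F_e$ and $f_e$ be as in Lemma \ref{lem:axis}. The function $m=n-\sum_e1_{F_e}^{\otimes3}$ on $\calP^3$ is integer-valued, and
\[ \E\,m=\mu^3(N_0-N)+O^*(s^{-2})=\frac{2k}s+o^*(1/s). \]
Since $m\le m^2$, it is enough to prove that $\E\,m^2\ll1/s$.

Write $1_{F_e}=\mu+h_e$ and $h_e=\gamma\ip e\cdot+\rho_e$, where $\E\,\rho_e^2\lesssim s^{-3}$. Then $m$ is the sum of the constant $\mu^3(N_0-N)=O^*(1/s)$, three terms $-\mu^2m_1$, three terms $\mu m_2$, and $m_3$, where
\[ m_1=\sum_eh_e,\qquad m_2=\gamma^2\frac{N_0}g\ip\cdot\cdot-\sum_eh_e^{\otimes2},\qquad m_3=\gamma^3c-\sum_eh_e^{\otimes3}. \]
Using $1_{F_e}=f_e^2+O^*(s^{-2})$ and $\gamma^2=g(\mu-\mu^2)$, we find
\[ m_1(x)=\gamma^2\ip x{(T-\tfrac NgI)x}+2\mu\gamma\sum_e\ip xe+O^*(s). \]
So $\E\,m_1^2\lesssim s^2$ by \eqref{eq:square} and \eqref{eq:frame}.

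To estimate $m_2$ and $m_3$, expand each $h_e$. A sum over $e$ that contains a factor $\gamma\ip e\cdot$ is bounded by \eqref{eq:frame}, with $\gamma^2/g\lesssim1/s$. A sum that contains only factors $\rho_e$ is bounded by the triangle inequality. This gives
\[ \E\,m_2^2\lesssim\frac{\gamma^4}{g^2}\Big\|T-\frac{N_0}gI\Big\|^2+1\lesssim1,\qquad \E\,m_3^2\lesssim\frac{\gamma^6}{g^3}\|\nu\|^2+s^{-2}\ll\frac1s. \]
Thus $\E\,m^2\ll1/s$, a contradiction.
\end{proof}

\section{Intermediate remainders}\label{sect:rem}

By Proposition \ref{prop:small}, we assume from now on that $\|\nu\|\gtrsim s$. Define
\[ \omega=\sum_eee^T\otimes ee^T,\qquad \Theta=s\,\E\,\bar Q_x^{\otimes3},\qquad \df(\psi)=\|\tau_{12}\psi-\psi\|+\|\omega_{12}\psi\|. \]
Thus $\omega(X)=\sum_e\ip e{Xe}ee^T$. Expanding by \eqref{eq:Q}, as in Lemma \ref{lem:tau}(iii), gives
\begin{equation}\label{eq:Theta}
\Theta=\sum c_{ijl}\,\ell_i\otimes\ell_j\otimes\ell_l+O^*_\op(1/s),\qquad0\le\Theta\le\tau_{12}+O^*(1/s).
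\end{equation}

We also need the tensors with four legs
\[ B_0(a_1,a_2,a_3,a_4)=\tr(\ell_{a_1}\ell_{a_2}\ell_{a_3}\ell_{a_4}),\qquad B=B_0-\sum_ee^{\otimes4}. \]
Both are invariant under the dihedral group of the cycle $1234$. With row legs $1,2$ and column legs $4,3$ they are the operators $\tau^2$ and $\tau^2-\omega$.

For a symmetric tensor $\psi$ with three legs, let $\Delta\psi$ be obtained by applying $\Delta$ to the last leg, which becomes legs $3,4$. Put $\psi^\square=\tau_{23}\Delta\psi$. Equivalently, if the legs of $\psi$ are labeled $1,2,4$ and $b_l$ is placed in leg $3$, then
\begin{equation}\label{eq:box}
\psi^\square=\sum c_{ijl}\,\big(\ell_i^{(2)}\ell_j^{(4)}\psi\big)\otimes b_l.
\end{equation}
In particular $c^\square=B_0$.

\begin{lem}\label{lem:rem}
The following hold:
\begin{itemize}
\item[(i)] $\|\omega\|_\op\lesssim1$, and $[\omega,\bar Q_x\otimes I]$ and $[\omega_{12},\tau_{13}]$ have operator norm $\lesssim s^{-1/2}$;
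\item[(ii)] $\df(\nu)$, $\|\nu^\square-B\|$ and $\df(B)$ are $\lesssim s^{-1/2}\|\nu\|$, and $\|\tau_{12}B_0-B_0\|\lesssim s$;
\item[(iii)] $\|B\|=(1+o^*(1))\|\nu\|$ and $\|B_0\|=(1+o^*(1))\|c\|$.
\end{itemize}
\end{lem}

\begin{proof}
(i) We have $\omega\le T\otimes I$. The operator $\sum_e(U_xe)(\bar Q_xe)^T\otimes ee^T$ has norm $\lesssim s^{-1/2}\|T\|_\op$ by Lemma \ref{lem:axis}(i). The last claim follows as in Lemma \ref{lem:commute}.

(ii) We have $\tau_{12}c=\theta c$ and $\tau(ee^T)=\ell_e^2=ee^T+O^*(1/s)$. Also
\[ \omega_{12}\nu=\sum_e(\lambda_e-1)e^{\otimes3}-\sum_{e\ne e'}\ip e{e'}^2e\otimes e\otimes e'. \]
So $\df(\nu)^2\lesssim g/s^2\lesssim s$ by \eqref{eq:frame}. Next, $(e^{\otimes3})^\square=e\otimes(\ell_e\otimes I\otimes\ell_e)c$. Substituting $\ell_e=\lambda_eee^T+S$ and using
\[ \|\ell_eS\|=\|S^2\|\lesssim1/s,\qquad \|(S\otimes I\otimes S)c\|^2=\ip{S^2}{\tau(S^2)}\lesssim s^{-2}, \]
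we get $(\ell_e\otimes I\otimes\ell_e)c=e^{\otimes3}+O^*(1/s)$. Hence $\|\nu^\square-B\|^2\lesssim s$. The operators $\tau_{12}$ and $\omega_{12}$ commute with $\Delta$, and they commute with $\tau_{23}$ up to $O^*_\op(s^{-1/2})$. This gives the remaining estimates.

(iii) By (ii) and dihedral symmetry, $\tau_{23}\nu^\square=\nu^\square+o^*(\|\nu\|)$. Also $\Delta^T\tau_{23}\Delta=\theta\tau_{23}$, because $\tau(\ell_i)=\theta\ell_i$. Up to $o^*(\|\nu\|^2)$, therefore,
\[ \|\nu^\square\|^2=\ip{\Delta\nu}{\tau_{23}\nu^\square}=\ip{\Delta\nu}{\tau_{23}\Delta\nu}=\ip\nu{\tau_{23}\nu}=\|\nu\|^2. \]
The same argument applies to $c$.
\end{proof}

\begin{lem}\label{lem:sparse}
Let $H$ be a Euclidean space, and let $\psi\in V^{\otimes3}\otimes H$ be a unit tensor such that $\tau_{12}\psi$ and $\tau_{13}\psi$ are $\psi+o^*(1)$. Let $M$ be the flattening of $\psi$ with column legs $2,3$, and put $\sigma_1=(MM^T)^{1/2}$ and $\sigma=(M^TM)^{1/2}$. If $\tr_1\sigma_1$, $\tr_2\sigma$ and $\tr_3\sigma$ have squared norm $\ll g$, then $\Theta\psi=\psi+o^*(1)$.
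\end{lem}

\begin{proof}
Write $M=O\sigma$ with $O$ a partial isometry. Put $X_i=O^T\ell_i^{(1)}O$, $Y_i=\ell_i^{(2)}$ and $Z_i=\ell_i^{(3)}$. These are operators on legs $2,3$. On such operators use the semidefinite inner product $(K,K')=\tr(\sigma K^T\sigma K')$, with seminorm $|\cdot|$. Then $\ip\psi{(\ell_i\otimes K)\psi}=(X_i,K)$. So $\sum(X_i,Y_i)$ and $\sum(X_i,Z_i)$ are $1+o^*(1)$.

By Lemma \ref{lem:tau}(iv) and the hypothesis on partial traces, the matrices
\[ \sum\ell_i^{(1)}\sigma_1\ell_i^{(1)},\qquad \sum Y_i\sigma Y_i,\qquad \sum Z_i\sigma Z_i \]
have norm at most $1+o^*(1)$. Hence so do $\sum|X_i|^2$, $\sum|Y_i|^2$ and $\sum|Z_i|^2$. Near equality in the Cauchy--Schwarz inequality now shows that $D_i=Z_i-Y_i$ satisfies $\sum|D_i|^2\ll1$, and that $\sum Y_i\sigma Y_i=\sigma+o^*(1)$. Consequently
\[ \sum_{j,l}|Y_jD_l|^2=\Big\langle\sum_jY_j\sigma Y_j,\sum_lD_l\sigma D_l\Big\rangle=\sum_l|D_l|^2+o^*(1)\ll1. \]
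Contraction with $c$ has norm $\sqrt\kappa$, and $\sum_{j,l}c_{ijl}\ell_j\ell_l=\tau(\ell_i)=\theta\ell_i$. By \eqref{eq:Theta}, up to errors $o^*(1)$,
\[ \ip\psi{\Theta\psi}=\sum c_{ijl}(X_i,Y_jZ_l)=\sum c_{ijl}(X_i,Y_jY_l)=\theta\sum(X_i,Y_i)=1. \]
The operator $\tau_{12}-\Theta+O^*(1/s)$ is positive semidefinite and has norm $\lesssim1$. Its expectation at $\psi$ is $o^*(1)$, so it maps $\psi$ to $o^*(1)$.
\end{proof}

\begin{prop}\label{prop:extract}
It is impossible that $\ip\nu{\Theta\nu}\gtrsim\|\nu\|^2$.
\end{prop}

\begin{proof}
Call a symmetric unit tensor $\psi\in V^{\otimes3}$ \textit{good} if $\df(\psi)\lesssim s^{-1/2}$ and $\ip\psi{\Theta\psi}\gtrsim1$. Let $j(\psi)$ be the trace norm of its flattening. Suppose that $\nu/\|\nu\|$ is good, and note that it has $j\le\sqrt g$. We will produce an axis that has not been subtracted from $c$.

First we reduce $j$. Let $\psi$ be good, with $j=j(\psi)$ and $\sigma_1,\sigma$ as in Lemma \ref{lem:sparse}. For a point $z$ put
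\[ \psi_z=\bar Q_z^{\otimes3}\psi,\qquad a_z=\tr(\sigma_1\bar Q_z),\qquad a'_z=\tr\big(\sigma(\bar Q_z\otimes I)\big). \]
Then $\|\psi_z\|_1^2\le a_za'_z$. We have $\E\,a'_z\lesssim j/s$, and \eqref{eq:Q} gives $\E\,a_z^2\lesssim(1+j^2/s)/s$. Commuting $\tau_{12}$ and $\omega_{12}$ past the projections on legs $1,2$, and averaging the projection on leg $3$, gives $\E\df(\psi_z)^2\lesssim s^{-2}$. Also $\E\,\|\psi_z-Q_z^{\otimes3}\psi\|^2\lesssim s^{-3}$ by \eqref{eq:bar}. Since $\E\|\psi_z\|^2\gtrsim1/s$, some $z$ has $\psi_z\ne0$ and
\[ s\df(\psi_z)^2+s^2\|\psi_z-Q_z^{\otimes3}\psi\|^2+\frac{a'_z}j+\frac{a_z^2}{1+j^2/s}\lesssim\|\psi_z\|^2\le1. \]
Let $\psi'$ be the normalization of $Q_z^{\otimes3}\psi$. Then $\psi'\in R_z^{\otimes3}$, $\df(\psi')\lesssim s^{-1/2}$, and
\[ j(\psi')^2\lesssim j\,(1+j/\sqrt s). \]
In particular $j(\psi')^2\lesssim s^{5/2}\ll g$, so $\psi'$ is good by Lemma \ref{lem:sparse}. Seven steps give a good $\psi\in R_x^{\otimes3}$, for some $x$, with $j\lesssim s^{1/16}$.

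The flattening of $\psi$ has a singular value at least $1/j$. So some slice $\psi(\cdot,\cdot,u)$, with $\|u\|=1$, has norm at least $1/j$. This slice has trace norm at most $j$, and hence operator norm at least $j^{-3}$. Therefore the maximum $\xi$ of $\psi(a,a,a)$ on the unit sphere is $\gtrsim s^{-3/16}$. Let it be attained at $a\in R_x$, and put $X=\psi(\cdot,\cdot,a)$. Then $Xa=\xi a$ and $\|X\|_\op\le\xi$. The second derivative test gives $X\le\xi/2$ on $a^\perp$. Moreover $\tau(X)-X$ and $\omega(X)$ are $O^*(s^{-1/2})$.

By \eqref{eq:energy}, $\sum\|[\ell_i^x,X]\|^2\lesssim s^{-1/2}\ll\xi^2$. Since $[\ell_i^x,X]a=(\xi-X)\ell_i^xa$, it follows that $\sum\|(I-aa^T)\ell_i^xa\|^2\ll1$. Thus
\[ \ip{aa^T}{\tau(aa^T)}=\sum\ip a{\ell_ia}^2=1+o^*(1). \]
By Lemma \ref{lem:tau}(iv), $\ell_a^2=\tau(aa^T)=aa^T+o^*(1)$. After changing the sign of $a$ if necessary, $\|\ell_a-aa^T\|_\op\ll1$.

At angle $\phi\le1/10$ from $a$, the function $b\mapsto c(b,b,b)$ on the unit sphere is at most $\cos^3\phi+\sin^3\phi+o(1)$, and at $a$ it is $1+o(1)$. Its maximum on this cap is therefore attained at a vector $e=a+o(1)$. This is a critical point, so it is an axis. But then
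\[ s^{-1/2}\gtrsim\ip X{\omega(X)}\ge\ip e{Xe}^2\ge\xi^2/2\gtrsim s^{-3/8}, \]
a contradiction.
\end{proof}

\begin{cor}\label{cor:mid}
It is impossible that $\|\nu\|^2\ll g$.
\end{cor}

\begin{proof}
Let $\psi=(\tau^2-\omega)_{23}\nu/\|\nu\|$. By Lemma \ref{lem:rem}, $\psi=\nu/\|\nu\|+o^*(1)$, and the flattening of $\psi$ with column legs $2,3$ has trace norm at most $\|B\|\lesssim\|\nu\|$. If $\|\nu\|^2\ll g$, then Lemma \ref{lem:sparse} applies to $\psi/\|\psi\|$, and it contradicts Proposition \ref{prop:extract}.
\end{proof}

\section{Large remainders}\label{sect:large}

By Proposition \ref{prop:extract} and Corollary \ref{cor:mid}, we may now assume that
\begin{equation}\label{eq:large}
\|\nu\|^2\gtrsim g,\qquad\ip\nu{\Theta\nu}\ll g.
\end{equation}
The flattening of a four-legged tensor with row legs $1,3$ is its \textit{crossed} flattening. We first show that the singular values of the crossed flattening of $B$ are as evenly spread as its size permits.

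\begin{lem}\label{lem:flat}
For each fixed $\eta>0$, the squares of those singular values of the crossed flattening of $B$ that exceed $s^{\eta-3/2}$ have sum $\ll g$.
\end{lem}

\begin{proof}
Let $M$ be the corresponding part of the singular value decomposition, and suppose that $\|M\|^2\gtrsim g$. Then $\|M\|_1\ll g^{3/2}$. The marginals of $M$ are bounded by those of $B$, and $B^{[1]}=\tr_2(\tau^2-\omega)^2\lesssim\kappa^2I+T\lesssim I$. Put
\[ \psi=\tau_{12}^2\tau_{14}^2M. \]
By Lemma \ref{lem:rem}, $\ip\psi B=\|M\|^2+o^*(g)$, so $g\lesssim\|\psi\|^2\lesssim g$. By Lemma \ref{lem:CS}(iii), the crossed flattening of $\psi$ has trace norm $\ll g^{3/2}$. By Lemma \ref{lem:CS}(i), $(\tau_{12}\chi)^{[1]}\le\kappa\,\tau(\chi^{[1]})$ for every $\chi$. So all marginals of $\psi$ and of $\tau_{14}M$ are $\lesssim I$.

We check the hypotheses of Lemma \ref{lem:sparse} for $\psi/\|\psi\|$ on legs $1,2,4$, with leg $3$ as $H$. The operator $R=\tau^3-\tau^2$ has $\|R\|\lesssim s$ by Lemma \ref{lem:rem}(ii). Put $R_i=R(b_i\otimes I)$ and $S_i=(b_i^T\otimes I)\tau$, so that $\sum S_iS_i^T=\kappa^2I$. Then $R_{12}\tau_{14}\chi=\sum S_iR_i\chi$, where $R_i$ acts on leg $2$ and $S_i$ on legs $1,4$. By Lemma \ref{lem:CS}(i),
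\[ \|R_{12}\tau_{14}\chi\|^2\le\kappa^2\|R\|^2\|\chi^{[2]}\|_\op. \]
Taking $\chi=\tau_{14}M$ gives $\|\tau_{12}\psi-\psi\|^2\ll g$. By Lemma \ref{lem:commute}, the same holds for $\tau_{14}$.

Now let $\sigma$ be either of the two square roots in Lemma \ref{lem:sparse}, and let $Z$ be its partial trace over one leg. We know that $j=\tr\sigma\ll g$ and that the corresponding partial trace of $\sigma^2$ is $\lesssim I/g$. The spectral projection $E$ of $Z$ for eigenvalues above $1$ has rank at most $j$. Hence
\[ \|Z\|^2\le j+g\|\sigma(I\otimes E)\|^2\lesssim j\ll g. \]
So Lemma \ref{lem:sparse} gives $\Theta_{124}\psi=\psi+o^*(\sqrt g)$.

On the other hand, $\Delta^T(I\otimes\bar Q_x)\Delta=\tau(\bar Q_x)\lesssim\bar Q_x+I/s$ by \eqref{eq:rankone}. Together with Lemma \ref{lem:commute}, this yields
\[ \|\bar Q_x^{(1)}\bar Q_x^{(2)}\bar Q_x^{(4)}\nu^\square\|^2\lesssim\|\bar Q_x^{\otimes3}\nu\|^2+\|\bar Q_x^{(1)}\nu\|^2/s. \]
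Averaging and using \eqref{eq:large} gives $\ip B{\Theta_{124}B}\ll g$. Thus $\Theta_{124}B=o^*(\sqrt g)$ and $|\ip\psi B|\ll g$, a contradiction.
\end{proof}

Let $P_+$ and $P_-$ be the spectral projections of $\tau$ for the eigenvalues at least $1-s^{-1/4}$ and at most $-s^{-5/4}$, respectively. By Lemma \ref{lem:tau},
\begin{equation}\label{eq:lower}
\tau\ge(1-s^{-1/4})P_+-O^*(1/s)P_--s^{-5/4}I,\qquad\operatorname{rank}P_-\le s^{5/2}\tr\tau^2\lesssim s^{11/2}.
\end{equation}

\begin{lem}\label{lem:noise}
We have $s\,\E\,\|(P_-)_{14}Q_x^{(1)}Q_x^{(4)}B\|^2\ll g$.
\end{lem}

\begin{proof}
Let $\nu_x=(I\otimes Q_x\otimes Q_x)\nu$, with legs labeled $1,2,4$, and let $B_x=B(\cdot,\cdot,x,\cdot)$. Up to $o^*(g/s)$, each of
\[ \E\|\nu_x\|^2,\qquad\E\|sB_x\|^2,\qquad\E\ip{\nu_x}{sB_x} \]
equals $\|\nu\|^2/s$. The first two follow from Lemmas \ref{lem:tau}(iii) and \ref{lem:rem}. In the third, expand both projections by \eqref{eq:Q}. By \eqref{eq:box}, the term $s\beta^2\E\ip{\ell_x^{(2)}\ell_x^{(4)}\nu}{B_x}$ is $(1+O^*(1/s))\ip{\nu^\square}B/s$, and all other terms are $O^*(s)$. Hence $s\,\E\|\nu_x-sB_x\|^2\ll g$.

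Given a family of tensors indexed by $x\in\calP$ and two chosen legs, form the matrix whose rows are indexed by these legs and whose columns are indexed by $x$ and the other legs. Scale it by $\sqrt{s/v}$. Call the family \textit{flat} on the two legs if this matrix is $O^*_\op(s^{-11/8})+o^*(\sqrt g)$.

By Lemma \ref{lem:flat} and $\E\,xx^T=I/g$, the family $(sB_x)$ is flat on legs $2,4$, and hence so is $(\nu_x)$. As $\nu$ is symmetric, $(Q_x^{(1)}Q_x^{(2)}\nu)$ is flat on legs $1,2$. Applying $\Delta$ and then $\tau_{23}$ preserves this property, by Lemma \ref{lem:CS}(iii). By Lemmas \ref{lem:commute} and \ref{lem:rem} and \eqref{eq:bar}, the resulting matrix is within $o^*(\sqrt g)$ of that of $(Q_x^{(1)}Q_x^{(2)}B)$. The lemma follows from dihedral symmetry, since $s^{11/2}\cdot s^{-11/4}\ll g$.
\end{proof}

We now localize $B$ at a pair of points $x,y$. Four-legged tensors are read as operators on $V\otimes V$, with rows $1,2$ and columns $4,3$, and we write $Q=Q_x\otimes Q_y$. For a fixed tensor $Z$,
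\begin{equation}\label{eq:local}
\E\|QZ\|^2=(r/g)^2\|Z\|^2\lesssim\|Z\|^2/s^2.
\end{equation}
Let $w$ run over an orthonormal basis of $R_y$, and put
\[ K_y=Q_y^{(2)}Q_y^{(3)}B_0,\qquad K'_y=\sum_w(\ell_wQ_y)\otimes(\ell_wQ_y),\qquad B_1=B_0-(P_+)_{14}B_0. \]
By Lemma \ref{lem:rem}(ii), $\|B_1\|^2\ll g$.

\begin{lem}\label{lem:local}
There are points $x,y$ and orthonormal matrices $Y_1,\dots,Y_d$, with $Y_a=Q_xY_aQ_y$ and $s\lesssim d\lesssim s$, such that the projection $\Gamma=\sum Y_a\otimes Y_a$ has the following properties:
\begin{itemize}
\item[(i)] $\sum\|\tau(Y_a)-Y_a\|^2$, $\|(P_-)_{14}\Gamma\|^2$, $\|QB_1Q\|^2$ and $\|K_y-K'_y\|^2/s$ are all $\ll s$;
\item[(ii)] the crossed flattening of $\Gamma$ is $O^*_\op(s^{-11/8})+o^*(\sqrt s)$, and it is also the sum of a term $O^*_\op(s^{-3/2})$ and a term of norm at most $\sqrt d/9$;
\item[(iii)] the flattening of $\Gamma$ with row legs $1,4$ is within $o^*(\sqrt s)$ of a matrix of rank $\lesssim g$.
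\end{itemize}
\end{lem}

\begin{proof}
Since $B^2-B=(\tau^2-\omega-I)B=o^*(\sqrt g)$, there is a projection $P$ of rank $\lesssim g$ with $\|B-P\|^2\ll g$. For any $x,y$, let $\Gamma$ be the spectral projection of $QPQ$ for eigenvalues above $1/2$, and let $d$ be its rank. Then $\|\Gamma-QPQ\|\le2\|QP(I-Q)PQ\|$.

Put $\bar Q=\bar Q_x\otimes\bar Q_y$. We have $\|[B,\bar Q]\|_\op\lesssim s^{-1/2}$, and $\E\|(\bar Q-Q)Z\|^2\lesssim\|Z\|^2/s^4$ for fixed $Z$. With \eqref{eq:local} this gives
\[ \E\|\Gamma-QBQ\|^2\ll s. \]
By Lemma \ref{lem:tau}(iii), applied on legs $1,4$ and on legs $2,3$, it follows that $\E\,d=\|B\|^2/s^2+o^*(s)\gtrsim s$.

Each quantity in (i) has mean $\ll s$. For the first, use Lemmas \ref{lem:commute} and \ref{lem:rem}(ii). For the second, use Lemma \ref{lem:noise} and average over $y$. For the third, use \eqref{eq:local}. For the fourth, note that the matrices $\ell_wQ_y$ have Gram matrix $I+O^*_\op(1/s)$ by \eqref{eq:rankone}. Since $\ell_wy=\ell_yw=O^*(1/s)$, Lemma \ref{lem:commute} shows that $\tau$ fixes each of them up to $O^*(s^{-1/2})$. So $\|K'_y\|^2$ and $\ip{K_y}{K'_y}$ are $r+o^*(s^2)$. By Lemmas \ref{lem:tau}(iii) and \ref{lem:rem}, so is $\E\|K_y\|^2$.

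By Lemma \ref{lem:flat}, we may write $B=B_2+B_3=B_4+B_5$, where the crossed flattenings of $B_2$ and $B_4$ have operator norms $\le s^{-11/8}$ and $\lesssim s^{-3/2}$, while
\[ \|B_3\|^2\ll g,\qquad\|B_5\|^2\le\frac{\|B\|^2}{10^4k^2}. \]
(For $B_4$, truncate at the least threshold that gives this bound on $B_5$. It is eventually at most $s^{\eta-3/2}$ for every $\eta>0$.)

Let $\Sigma$ be the sum of the quantities in (i), $\|\Gamma-QBQ\|^2$, $\|QB_3Q\|^2$ and $\|QB_6Q\|^2$, where $B_6$ is the image of $B-P$ under the reflection of the cycle that swaps legs $2$ and $4$. Then $\E\,\Sigma\ll s$. Comparing means, we can choose $x,y$ and a fixed $\eta>0$ with
\[ d\ge\tfrac13\E\,d+100\|QB_5Q\|^2+s^\eta\Sigma. \]
The crossed flattening of $QB_4Q$ has rank at most $r^2$, so $\|QB_4Q\|^2\lesssim s$. As $d=\|\Gamma\|^2$, we conclude that $d\lesssim s$ and $\Sigma\ll s$. All three assertions follow.
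\end{proof}

\begin{prop}\label{prop:large}
Condition \eqref{eq:large} is impossible.
\end{prop}

\begin{proof}
Take the matrices $Y_a$ of Lemma \ref{lem:local}. Put
\[ D=\sum Y_a^TY_a,\quad H=(I+sD)^{-1},\quad Z_a=Y_aH,\quad G=\sum Z_a^TZ_a=DH^2. \]
Then $\|G\|_\op\le1/s$ and $\|G\|^2\le r/s^2\lesssim1$.

\textit{Step 1: we show that $\sum\|\tau(Z_a)-Z_a\|^2\ll s$.} Write $\partial_iY=\ell_i^xY-Y\ell_i^y$. Let $\mathbf Y$ and $\partial_i\mathbf Y$ be the block columns formed by the $Y_a$ and the $\partial_iY_a$. Then
\[ [\ell_i^y,D]=\mathbf Y^T\partial_i\mathbf Y-(\partial_i\mathbf Y)^T\mathbf Y,\qquad[\ell_i^y,H]=-sH[\ell_i^y,D]H. \]
Both $\|\mathbf YH\mathbf Y^T\|_\op$ and $\|\mathbf YH\|_\op^2$ are at most $1/s$, so $\|\mathbf Y[\ell_i^y,H]\|\le2\|\partial_i\mathbf Y\|$. Since $\partial_iZ_a=(\partial_iY_a)H+Y_a[\ell_i^y,H]$, the claim follows from \eqref{eq:energy} and Lemma \ref{lem:local}(i).

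\textit{Step 2: we show that the matrices $X_{ab}=Z_aZ_b^T$ are almost symmetric.} Let $\Gamma'=\sum Z_a\otimes Z_a=H^{(2)}H^{(3)}\Gamma$. By \eqref{eq:lower} and Lemma \ref{lem:local}(i),
\begin{equation}\label{eq:X}
\sum_{a,b}\sum_i\ip{\ell_i}{X_{ab}}^2=\ip{\Gamma'}{\tau_{14}\Gamma'}\ge(1-s^{-1/4})\|(P_+)_{14}\Gamma'\|^2-o^*(1).
\end{equation}
We test $\Gamma'$ against $K=(P_+)_{14}G^{(2)}K_y$. By Step 1 and Lemma \ref{lem:local}(i),
\[ \ip{\Gamma'}K=\sum_a\ip{Z_aG}{\tau^2(Z_a)}-\ip{\Gamma'}{G^{(2)}QB_1Q}=\|G\|^2+o^*(1). \]
Also $\|K\|\le\|G^{(2)}K'_y\|+o^*(1)$. Since $\sum_w\ell_w^2=\tau(Q_y)$, \eqref{eq:rankone} gives
\[ \|G^{(2)}K'_y\|^2=(1+O^*(1/s))\sum_w\|\ell_wG\|^2=\|G\|^2+o^*(1). \]
Thus $\|(P_+)_{14}\Gamma'\|^2\ge2\ip{\Gamma'}K-\|K\|^2\ge\|G\|^2-o^*(1)$.

Next let $X=Q_xXQ_x$ and let $X^+$ be its symmetric part. For a unit vector $u$ we have $\ip{\ell_u}X=\ip{Q_x\ell_uQ_x}{X^+}$. Here $\|Q_x\ell_xQ_x\|^2\lesssim1$, which is too crude for the component of $u$ along $x$; but $\ell_x$ is scalar on $R_x$, so
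\[ \sum_i\ip{\ell_i}X^2\le(1+O^*(1/s))\|X^+\|^2+\beta^{-2}(\tr X)^2 \]
by \eqref{eq:rankone} applied to $u\perp x$. The last term is harmless, because
\[ \beta^{-2}\sum_{a,b}(\tr X_{ab})^2=\beta^{-2}\|\Gamma'\|^2\le d/\beta^2\lesssim1/s. \]
Finally, $\sum\|X_{ab}\|^2=\|G\|^2$. Comparing with \eqref{eq:X}, we obtain
\begin{equation}\label{eq:sym}
\sum_{a,b}\|X_{ab}-X_{ba}\|^2\ll1.
\end{equation}

\textit{Step 3: we show that \eqref{eq:sym} contradicts Lemma \ref{lem:local}(ii).} Put $D'=\sum Y_aY_a^T$, $H'=(I+sD')^{-1}$ and $W_a=H'Y_aH$. Then $\sum W_aW_a^T$ and $\sum W_a^TW_a$ are at most $I/s$. Also, \eqref{eq:sym} holds for $X'_{ab}=W_aW_b^T=H'X_{ab}H'$.

Let $E$ and $E'$ be the spectral projections of $D$ and $D'$ for eigenvalues above $h/s$. They have rank at most $ds/h$. So the crossed flattenings of $E^{(2)}\Gamma$ and $E'^{(1)}\Gamma$ have rank at most $rds/h$. By Lemma \ref{lem:local}(ii), we can choose $h\lesssim1$ such that both have norm at most $\sqrt d/4$. Hence
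\[ \sum\|W_a\|^2\ge\frac d{4(1+h)^4}\gtrsim s. \]
The positive semidefinite operator $(H'\otimes H)\Gamma(H'\otimes H)$ has this trace and rank at most $d$. Its squared norm is therefore $\gtrsim s$, and it is at most $d$.

In the rest of the proof, $\otimes$ denotes the Kronecker product. The matrices
\[ M=\sum_aW_a\otimes W_a,\qquad M^\times=\sum_aW_a^T\otimes W_a \]
are the other two flattenings of that operator, and $M^\times$ is the crossed one. By Lemma \ref{lem:CS}(ii), $\|M\|_\op\le1/s$. By Lemma \ref{lem:local}(iii), $M$ is within $o^*(\sqrt s)$ of a matrix of rank $\lesssim g$. So
\[ \Omega=MM^T=\sum_{a,b}X'_{ab}\otimes X'_{ab}\qquad\text{satisfies}\qquad\tr\Omega\lesssim s,\quad\frac1s\lesssim\tr\Omega^2\lesssim\frac1s. \]
Each partial trace of $\Omega$ is $\sum\ip{W_a}{W_b}W_aW_b^T\le\sum W_aW_a^T\le I/s$. Put $\Omega'=\sum X'_{ab}\otimes X'_{ba}$. By the Cauchy--Schwarz inequality and \eqref{eq:sym},
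\[ |\tr\Omega(\Omega-\Omega')|\le\frac1s\Big(\sum\|X'_{ab}\|^2\Big)^{1/2}\Big(\sum\|X'_{ab}-X'_{ba}\|^2\Big)^{1/2}\ll\frac1s. \]
Hence $\tr\Omega\Omega'\gtrsim1/s$.

On the other hand, $\Omega'=\sum_a(W_a\otimes I)M^\times(I\otimes W_a^T)$. So $\tr\Omega\Omega'=\tr(CM^\times)$, where $C=\sum_a(I\otimes W_a^T)\Omega(W_a\otimes I)$. By Lemma \ref{lem:CS}(iii), $\|C\|_1\lesssim1$ and $\|C\|\lesssim s^{-3/2}$. By Lemma \ref{lem:local}(ii), $M^\times=O^*_\op(s^{-11/8})+o^*(\sqrt s)$. Therefore $|\tr\Omega\Omega'|\ll1/s$, a contradiction.
\end{proof}

\section{Proof of the inequality}\label{sect:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first claim that there are $\varepsilon>0$ and $s_0$ such that the inequality holds whenever $s\ge s_0$. If not, then for every $i$ there is a generalized quadrangle with $s\ge i$ and $0<s^2-t<s^{1+1/i}$. By Lemma \ref{lem:basics}, these quadrangles satisfy \eqref{eq:hyp} once $i$ is large.

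By Proposition \ref{prop:small}, we may pass to a subsequence on which $\|\nu\|\gtrsim s$. By Proposition \ref{prop:extract} and Corollary \ref{cor:mid}, condition \eqref{eq:large} holds on a further subsequence. This contradicts Proposition \ref{prop:large}, and the claim follows.

For $3\le s<s_0$ and $t\neq s^2$, we have $s^2-t\ge s+1$ by \cite[Corollary 1.2]{Swartz}. It remains to decrease $\varepsilon$ until $s^{1+\varepsilon}\le s+1$ for these finitely many $s$.
\end{proof}

\section{Consequences of the inequality}\label{sect:conseq}

\begin{proof}[Proof of Corollary \ref{cor:nq}]
The dual quadrangle would have order $(q,q^2-nq)$, and Theorem \ref{thm:main} would give $n\ge q^\varepsilon$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:poly}]
We have $s^2-f(s)=O(s)$. So Theorem \ref{thm:main} forces $f(s)=s^2$ for infinitely many $s$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pell}]
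Write $t=s^2-s-j$. Modulo $s+t=s^2-j$, we have
\[ st(s+1)(t+1)\equiv s^2(s^2-1)\equiv j(j-1). \]
The Pell equation $X^2-4mY^2=1$ has infinitely many positive solutions, all with $X$ odd. For each of them put $s=(m-1)Y$ and $j=(m-1)(X-1)/2$. Then $j(j+m-1)=ms^2$, that is, $j(j-1)=m(s+t)$. So $(s,t)$ is feasible when $Y$ is large, and $(s^2-t)/s=1+j/s\to1+\sqrt m$. The last assertion follows from Theorem \ref{thm:main}.
\end{proof}

For $m=2$ this sequence contains $(6,22)$, $(35,1141)$ and $(204,41124)$. The dual of the first of these appears in the tables of \cite{AS}.

The constant $\varepsilon$ in Theorem \ref{thm:main} is presumably far from the truth. Every known thick quadrangle with $s\ge4$ and $t\ne s^2$ has $t\le s^{3/2}$. A natural next question is whether $t/s^2$ is bounded away from $1$ when $t\ne s^2$.

\end{document}
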